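# Exact Crossover Function for Polymer Adsorption from a Movable Defect Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling theory of two-dimensional polymer adsorption at finite polymer length by deforming a defect line in the massive $O(n)$ model. For a self-avoiding ring of $N$ monomers at the transition, the rescaled number $\ell$ of wall contacts has density proportional to $\ell^{1/2}e^{-\ell^2/4N}$. The crossover function is therefore a ratio of parabolic cylinder functions. We also compute the tension of an open chain along the wall. Near the transition the chain has four times the adsorption free energy of a ring, and under a weak force it has a universal critical pulling angle $\pi/4$. These results follow from conformal perturbation theory, with no conjectured $S$ matrix. More generally, we extend the boundary $S$ matrix and the surface free energy of the special transition away from the bulk critical point.

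12/26

---

Topological defect lines are now a standard tool for relating the boundary conditions of two-dimensional field theories [1,2]. Some of them, if suitably perturbed, can still be moved freely after the bulk has been given a mass [3–5]. In this letter we use one such line to answer a question left open by Fendley and Saleur [6]: how does the number of adsorbed monomers of a long loop depend on its length and on the attraction of the wall? The answer follows from comparing the sides of a large triangle.

* * *

Take a lattice self-avoiding polymer with $N$ monomers, $N_{\rm ads}$ of which lie on a straight impenetrable wall, and give it the weight $x^N(x^s)^{N_{\rm ads}}$. We measure the distance to the adsorption point by $t=\ln(x_c/x)$ and $u=\ln(x^s/x^s_c)$. The crossover exponent is $1/2$ [7], so for large $N$ at fixed $uN^{1/2}$,

$$\langle N_{\rm ads}\rangle=(\kappa N)^{1/2}\,F\big(u(\kappa N)^{1/2}\big).\tag{1}$$

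The constant $\kappa$ depends on the lattice and is defined below. The function $F$ is universal for a given polymer architecture.

In [6] a boundary $S$ matrix was conjectured for $t=0$, and from it the free energy of a loop on a cylinder was deduced. The circumference then plays the role of $N$, and the computation of $F$ was left as an open problem. The critical point has since become well understood. Its exponents were derived by Bethe ansatz [8], and its conformal data were extended in [9,10]. On the honeycomb lattice the value of $x_c^s$ has been proved [11], as has, very recently, the bulk exponent $3/4$ [12]. Crossover functions at fixed length are, to our knowledge, known only numerically [13], and the adsorption free energies of rings and chains have been related only by inequalities [14].

To fix $N$ one needs the theory for all $t$ and $u$, together with the exact relation between these couplings and the physical energies. Such relations are known for the Ising, Lee–Yang and sine-Gordon models [15–17]. For the perturbed unitary minimal series, reflection matrices were proposed recently, but the relation was left undetermined [18].

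We work in the dilute $O(n)$ loop model [19], with

$$n=2\cos\frac{\pi}{m},\qquad \Delta=\frac{m-1}{m+1},\qquad \rho=1-\Delta=\frac{2}{m+1}.$$

We take $1<m<3$, so that $0<\Delta<1/2$. Polymers correspond to $m=2$. A single ring is the term of order $n$ in the free energy, and an open chain is a line joining two points at $n=0$. Near the special point the weight of the continuum theory is multiplied by

$$\exp\Big(-t\int\Phi\,d^2x+\int u\,\psi\,ds\Big),\tag{2}$$

where $\Phi$ and $\psi$ are the scaling parts of the monomer densities in the bulk and on the wall.

Our derivation is field-theoretic and is not a theorem about the lattice. It rests on three standard assumptions.

(i) The ordinary and special walls are the conformal boundary conditions with Kac labels $(1,1)$ and $(1,2)$. The fields $\Phi$ and $\psi$ are the $(1,3)$ primaries, with weights $(\Delta,\Delta)$ and $\Delta$. The operator that changes an ordinary wall into a special one while emitting $L$ lines is $(L+1,2)$. Correlators are those of the minimal series continued in $m$ [6–10].

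(ii) In a bounded domain the scaling limit is the sum of the perturbation series of (2), and it depends smoothly on $n$.

(iii) For $t>0$ the bulk has a mass $M=\mu\,t^{(m+1)/4}$, with $\mu$ nonuniversal. On scales much larger than $1/M$, free energies are extensive and a line follows the path of least total tension.

Three critical amplitudes will appear. At distance $y$ from an ordinary or a special wall, $\langle\Phi\rangle$ equals $A_{\rm ord}(2y)^{-2\Delta}$ or $A_{\rm sp}(2y)^{-2\Delta}$. Along a special wall, $\langle\psi(s)\psi(0)\rangle=B|s|^{-2\Delta}$. The formula of Cardy and Lewellen [20] gives

$$\frac{A_{\rm sp}}{A_{\rm ord}}=2\cos\pi\rho-1<-1 .\tag{3}$$

We define

$$\kappa=\frac{B\sin\pi\Delta}{A_{\rm sp}-A_{\rm ord}},\qquad h=\sqrt\kappa\,u,\qquad \ell=\frac{N_{\rm ads}}{\sqrt\kappa}.\tag{4}$$

As $n\to0$, the amplitude $B/n$ counts rings through two points of the wall, and $(A_{\rm sp}-A_{\rm ord})/n$ counts rings through a bulk point that also touch the wall. Thus $\kappa$ is finite and positive for polymers.

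* * *

Our tool is the topological line labeled $(1,2)$, for which we need the following facts [1,2,4]. At the critical point it can be deformed freely as long as it crosses no operator. Laying it along an ordinary wall makes the wall special, and it can end on such a wall at an operator $(L+1,2)$. It carries one primary $\phi$ of weights $(\Delta,0)$ and one primary $\bar\phi$ of weights $(0,\Delta)$. In the frame of the tangent, both can be normalized to become $\psi$ when the line is laid on a wall to its right. Finally, it carries exactly two primaries of weights $(\Delta,\Delta)$, one for each channel in $(1,2)\times(1,2)=(1,1)+(1,3)$.

Runkel [4], building on [3], studied a closed line around a cylinder, perturbed by $\lambda\phi+\bar\lambda\bar\phi$, in the minimal models with $\Delta<0$. He showed that it commutes with the perturbed Hamiltonian when $\lambda\bar\lambda$ is a particular multiple of $t$. We need the corresponding statement for $\Delta>0$ and for an open line of any shape, so we give the argument in full.

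The key step is a local identity. Let $\Phi_+$ and $\Phi_-$ be the limits of $\Phi$ on the left and right sides of the line. If the line runs parallel to an ordinary wall on its right, then $\langle\Phi_+\rangle/\langle\Phi_-\rangle=A_{\rm sp}/A_{\rm ord}$. If the wall is on its left, the ratio is inverted. By (3) the two ratios differ, so $\Phi_\pm$ are independent and span the primaries of weights $(\Delta,\Delta)$. The products $\phi\bar\phi$ and $\bar\phi\phi$, where the field written first comes first along the line, are nonsingular and belong to this space.

Now rotate the plane by $\pi$ about a point of the line. This exchanges $\Phi_+$ and $\Phi_-$. It multiplies $\phi$ by a constant that must preserve both $\langle\phi\phi\rangle$ and $\langle\phi\phi\phi\rangle$. The three-point coupling is nonzero in our range [4], so the constant is one, and likewise for $\bar\phi$. In particular, $\phi$ and $\bar\phi$ also become $\psi$ on a wall to the left of the line. The rotation reverses the order of fields, so $\phi\bar\phi-\bar\phi\phi$ is odd and must be a multiple of $\Phi_+-\Phi_-$.

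To find the multiple, run the line from left to right at height $y$ above an ordinary wall. By holomorphy,

$$\langle\phi(z_1)\bar\phi(\bar z_2)\rangle=B\,(\bar z_2-z_1)^{-2\Delta}$$

when $z_1$ precedes $z_2$. As the points merge this tends to $Be^{i\pi\Delta}(2y)^{-2\Delta}$, and the other order gives the complex conjugate. Comparison with $\langle\Phi_+-\Phi_-\rangle=(A_{\rm sp}-A_{\rm ord})(2y)^{-2\Delta}$ yields

$$\phi\bar\phi-\bar\phi\phi=2i\kappa\,(\Phi_+-\Phi_-),\tag{5}$$

with $\kappa$ as in (4). Evaluated with the structure constants of [4], $4\kappa$ agrees with the constant in eq. (1.21) of that paper, which was obtained by a different method.

Consider next a convex domain with ordinary walls, and a path $C$ joining two points of its boundary. In addition to the bulk factor in (2), insert the line

$$U[C]=P\exp\int_C\big(\lambda\,\phi\,dz+\bar\lambda\,\bar\phi\,d\bar z\big).\tag{6}$$

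Here $P$ orders the fields along $C$, and they are now referred to a fixed frame. Parametrize $C$ by arc length $s$ and move it to its left by $\delta r(s)$, keeping the ends fixed, so that $\delta z=iz'\delta r$. Put

$$J=\lambda\phi z'+\bar\lambda\bar\phi\bar z',\qquad K=\lambda\phi\,\delta z+\bar\lambda\bar\phi\,\delta\bar z .$$

Holomorphy gives $\delta J=\partial_sK$ in every term of the perturbation series. If neighboring points are kept at least $\epsilon$ apart, integrating this derivative leaves the insertion

$$\int ds\,\big[K(s-\epsilon)J(s)-J(s-\epsilon)K(s)\big].\tag{7}$$

The coefficient of $\lambda^2\phi\phi$ in (7) is $\delta z(s-\epsilon)z'(s)-z'(s-\epsilon)\delta z(s)$, which is $O(\epsilon)$. Since $\phi\phi=O(\epsilon^{-2\Delta})$ and $\Delta<1/2$, this term vanishes with $\epsilon$, as does the $\bar\lambda^2$ term. The mixed terms tend to

$$2i\lambda\bar\lambda\int ds\,\delta r\,(\phi\bar\phi-\bar\phi\phi).$$

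The bulk factor also changes, because $\Phi_+$ is replaced by $\Phi_-$ in the strip swept by the line. Using (5), the total variation is the insertion of

$$\big(t-4\kappa\lambda\bar\lambda\big)\int ds\,\delta r\,(\Phi_+-\Phi_-).\tag{8}$$

We must check that multiple collisions add nothing to (8). The fields generate only operators $(1,s)$ with $s$ odd, whose weights are nonnegative. Counting $\Phi$ as two fields, a cluster of $k$ fields of size $r$ is therefore at most of order $r^{-k\Delta}$. Including the measure, it contributes

- $r^{k-1-k\Delta}$ on the line or at a wall, where $k\ge2$;
- $r^{k-2-k\Delta}$ in the bulk, where $k\ge4$;
- $r^{k(1-\Delta)}$ at a corner or at an end of the line, where the conformal family is unchanged.

All these powers are positive, so the integrals converge absolutely and need no counterterms. In the $\lambda^2$ and $\bar\lambda^2$ terms of (7), each further field close to the pair only supplies a factor $\epsilon^{1-\Delta}$. The mixed term is also integrable against $j$ further fields. For $j=1$ the power is $1-2\Delta$, since only two of the three fields share a chirality, and for $j\ge2$ it is at least $j-(j+2)\Delta>0$.

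When $4\kappa\lambda\bar\lambda=t$, the partition function is thus independent of $C$ to all orders. Absolute convergence allows us to push $C$ onto either of the two boundary arcs joining its ends. On a wall whose tangent makes the angle $\omega$ with the real axis, $\phi\,dz=e^{i\rho\omega}\psi\,ds$, so the line produces a special wall with $u=\lambda e^{i\rho\omega}+\bar\lambda e^{-i\rho\omega}$. We choose $\lambda=-\frac12\sqrt{t/\kappa}\,e^{i\rho w}$ and $\bar\lambda=-\frac12\sqrt{t/\kappa}\,e^{-i\rho w}$, and define

$$h(w)=-\sqrt t\,\cos\rho w .\tag{9}$$

The outcome is the following identity. Let $C_1$ and $C_2$ be the two boundary arcs, both oriented from the first marked point to the second. Let $Z_L[C_j]$ be the partition function with $L$ lines joining these points, with $C_j$ special at the local coupling $h(w+\omega)$, and with the other arc ordinary. Normalize it by its value at the fixed point. Then for every $w$,

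$$Z_L[C_1]=Z_L[C_2].\tag{10}$$

The defect no longer appears in (10). For real $w$ it compares two adsorption problems with real couplings.

* * *

We first apply (10) with $L=0$ and $w=0$ to an isosceles triangle. Its base $C_1$ has $\omega=0$ and length $2R\cos\gamma$, with $0<\gamma<\pi/2$. The other two sides form $C_2$, and have length $R$ and $\omega=\pm\gamma$. The couplings $h(0)$ and $h(\gamma)=h(-\gamma)$ are negative, so both systems lie well inside the desorbed regime.

Let $W(t,h)$ be the scaling part of the free energy per unit length of a special wall, minus that of an ordinary wall. As $R\to\infty$, the bulk terms and the ordinary surface terms are the same on both sides of (10). What remains at order $R$ is

$$2R\cos\gamma\;W\big(t,h(0)\big)=2R\;W\big(t,h(\gamma)\big).$$

By dimensional analysis $W(t,h(0))=aM$, with $a$ depending only on $m$. Hence

$$W=aM\cos w,\qquad h=-\sqrt t\cos\rho w,\qquad 0\le w<\pi/2 .\tag{11}$$

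Now let $n\to0$, so that $\rho=2/3$ and $M=\mu t^{3/4}$. We may realize the ordinary wall by $x^s=0$. Rings that avoid the wall then cancel in $W$, and $G=-\lim W/n$ is the generating function, per unit length, of the rings that touch it. Put $c=-\lim a/n$. The parameter $w$ is eliminated by $\cos w=\cos\frac w3\,\big(2\cos\frac{2w}3-1\big)$, which gives

$$G=-\frac{c\mu}{\sqrt2}\,\big(\sqrt t-h\big)^{1/2}\big(\sqrt t+2h\big).\tag{12}$$

Let $Z(N,\ell)\,dN\,d\ell$ be the critical weight of these rings per unit length of wall. One derivative in $t$ makes the sum over small rings converge, so

$$\int_0^\infty\!\!\int_0^\infty dN\,d\ell\;N\,Z(N,\ell)\,e^{h\ell-tN}=-\frac{\partial G}{\partial t}=\frac{3c\mu}{4\sqrt2}\,\big(\sqrt t-h\big)^{-1/2}.\tag{13}$$

In particular $c>0$. We have derived (13) for $-\sqrt t<h<-\sqrt t/2$. A positive measure is determined by its Laplace transform on an open set, so this range suffices. From

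$$(\sqrt t-h)^{-1/2}=\int_0^\infty\frac{d\ell}{\sqrt{\pi\ell}}\,e^{h\ell-\ell\sqrt t},\qquad e^{-\ell\sqrt t}=\int_0^\infty\frac{\ell\,dN}{2\sqrt\pi\,N^{3/2}}\,e^{-tN-\ell^2/4N},$$

we obtain our main result,

$$Z(N,\ell)=\frac{3c\mu}{8\sqrt2\,\pi}\;N^{-5/2}\,\ell^{1/2}\,e^{-\ell^2/4N}.\tag{14}$$

It follows that (13) holds for all $h<\sqrt t$.

At fixed $N$ the prefactor in (14) drops out. With $X=u(\kappa N)^{1/2}$, the variable $q=N_{\rm ads}/(\kappa N)^{1/2}$ has density proportional to $q^{1/2}e^{Xq-q^2/4}$ on $q>0$. The crossover function (1) for rings touching the wall is therefore

$$F(X)=\frac{\int_0^\infty q^{3/2}e^{Xq-q^2/4}\,dq}{\int_0^\infty q^{1/2}e^{Xq-q^2/4}\,dq}=\frac{3}{\sqrt2}\;\frac{D_{-5/2}(-\sqrt2X)}{D_{-3/2}(-\sqrt2X)},\tag{15}$$

where $D_\nu$ is the parabolic cylinder function.

The two limits of this result provide a first test. At fixed $h<0$ and large $N$, the integral of $Ze^{h\ell}$ over $\ell$ is proportional to $N^{-5/2}$. This is the required power, since a ring that barely touches the wall is just a translate of a bulk polygon. Here $F\simeq3/(2|X|)$, so the number of contacts stays finite. For $X\to+\infty$ we find $F\simeq2X$, so a fraction $2\kappa u$ of the monomers is adsorbed and the total weight grows as $e^{h^2N}$.

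At the transition, $\langle q^k\rangle=2^k\,\Gamma(\frac34+\frac k2)/\Gamma(\frac34)$. In particular $\langle N_{\rm ads}^2\rangle=3\kappa N$, which gives a simple way to measure $\kappa$. With $F_0=F(0)=2\Gamma(\frac54)/\Gamma(\frac34)$, the first universal ratios $\langle N_{\rm ads}^k\rangle/\langle N_{\rm ads}\rangle^k$ are

| $k$ | 2 | 3 | 4 |
|---|---|---|---|
| exact | $3/F_0^2$ | $5/F_0^2$ | $21/F_0^4$ |
| decimal value | 1.3708 | 2.2847 | 4.3848 |

* * *

Open chains are governed by the case $L=1$ of (10), still at $n=0$. A chain that covers a large distance $R$ along the wall has weight $e^{-ER}$, up to subexponential factors. The tension $E(t,h)$ is nonincreasing in $h$. It equals $M$ when the chain is not bound to the wall, and is smaller than $M$ when it is. We regard it as a function of $w\in[0,3\pi/2]$, on which $h(w)$ increases from $-\sqrt t$ to $\sqrt t$.

The rings supply an initial condition. For $t>0$ their generating function can diverge only because they become long in the direction of the wall. A ring whose extreme contacts are a distance $R$ apart has an inner strand, of tension $E$, and an outer strand. The outer strand is screened from the wall and has tension $M$. Mutual avoidance costs nothing extensive, since the outer strand is free to move away. Such rings thus have weight $e^{-(E+M)R}$. By (13) the divergence occurs at $h=\sqrt t$, so $E=-M$ there and $E>-M$ for smaller $h$.

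Moreover, $-\partial E/\partial h$ is the density of contacts along the wall in the bound state, which is finite, while $dh/dw$ vanishes at $w=3\pi/2$. Therefore

$$E=-M,\qquad \frac{dE}{dw}=0\qquad\text{at } w=\frac{3\pi}{2}.\tag{16}$$

Take any $w<3\pi/2$ at which the chain is bound, and choose $\gamma$ so small that $-M<E(w\pm\gamma)<M\cos\gamma$. In $Z_1[C_1]$ the chain follows the base of the triangle. In $Z_1[C_2]$ it follows the other two sides. Indeed, cutting the apex would replace lengths $r_1$ and $r_2$ of wall by a free segment of length at least $(r_1+r_2)\cos\gamma$, which costs more. Doubling back also costs more, because $E+M>0$. At order $R$, eq. (10) becomes

$$E(w+\gamma)+E(w-\gamma)=2\cos\gamma\;E(w).\tag{17}$$

Thus $d^2E/dw^2=-E$ wherever the chain is bound. With (16) this gives $E=M\sin w$, down to the point $w=\pi/2$ where $E$ reaches $M$. In terms of the couplings,

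$$E=\frac{\mu}{\sqrt2}\,\big(\sqrt t+h\big)^{1/2}\big(\sqrt t-2h\big),\qquad -\tfrac12\sqrt t\le h\le\sqrt t,\tag{18}$$

and $E=M$ for $h\le-\frac12\sqrt t$.

This provides a second test. A stretched line unbinds from a wall with $M-E$ vanishing quadratically [21]. We fixed both integration constants at the other end of the interval, yet (18) reaches $M$ with exactly zero slope.

The generating function of a chain grafted to the wall diverges when $E=0$, that is, at $t=4h^2$ for $h>0$. The corresponding point for rings is $t=h^2$. Writing the partition functions at fixed length as $x_c^{-N}e^{t^*N+o(N)}$, we have as $u\to0^+$

$$t^*_{\rm chain}\simeq4\kappa u^2,\qquad t^*_{\rm ring}\simeq\kappa u^2 .\tag{19}$$

Near the transition a chain therefore has four times the adsorption free energy of a ring, and four times its fraction of adsorbed monomers. Exactly at $u=0$, eq. (18) gives $E=M/\sqrt2$. The correlation length for chains along the wall is then $\sqrt2$ times the bulk one.

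Suppose now that the free end is pulled by a weak force $f$, in units of the temperature, at an angle $0\le\eta\le\pi/2$ from the wall. The chain consists of an adsorbed part and a free tail, as in the case of a normal force [22]. Its generating function converges when $E>f\cos\eta$ and $M>f$. A long chain is adsorbed if, as $t$ decreases, the first condition fails before the second. This means that $E<M\cos\eta$ at $M=f$, or $w>\eta+\pi/2$. By (9), the adsorbed phase is

$$h>\Big(\frac f\mu\Big)^{2/3}\sin\Big[\frac23\Big(\eta-\frac\pi4\Big)\Big].\tag{20}$$

For $\eta>\pi/4$ the force tends to desorb the chain. For $\eta<\pi/4$ it can adsorb a chain that would otherwise be free. Adsorption induced by pulling has been found for partially directed walks and, numerically, for self-avoiding walks [23]. Equation (20) gives the exact phase boundary near the special point, and shows that the angle separating the two behaviors there is universal.

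* * *

Nothing so far has used scattering theory. To treat general $n$ and to find the constant $c$, we now add one input, the massless boundary amplitude conjectured in [6]. The method of fusing a transmitting defect with a wall is that of [24], where it was applied to the Lee–Yang model.

For $h<-\sqrt t$ write $w=-i\alpha$ with $\alpha$ real, take time along the wall, and move the line into the bulk. It cannot reflect particles, because the phase of a reflected wave would depend on its position. It is an $O(n)$ singlet, and a boost shifts $\alpha$. A particle of rapidity $\theta$ thus acquires scalar factors $T(\theta-\alpha)$ and $T(\theta+\alpha)$ on its two crossings. When $\theta$ and $\alpha$ go to infinity together, the first factor must become the amplitude of [6]. Up to a constant phase,

$$T(\theta)=-i\tanh\Big(\frac\theta2-\frac{i\pi}4\Big).$$

A constant shift of the argument is excluded by boundary unitarity, $S(\theta)S(-\theta)=1$. Requiring that the wall become ordinary as $h\to-\infty$, we get the massive boundary $S$ matrix

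$$S_{\rm sp}(\theta)=\frac{\cosh\alpha+i\sinh\theta}{\cosh\alpha-i\sinh\theta}\;S_{\rm ord}(\theta),\qquad h=-\sqrt t\,\cosh\rho\alpha .\tag{21}$$

Continued to $w>\pi/2$, it has a pole at $\theta=iv$ with $v=w-\pi/2$. This describes a bound state with

$$E=M\cos v=M\sin w,\qquad h=\sqrt t\,\sin\Big[\frac{2}{m+1}\Big(v-\frac{(m-1)\pi}{4}\Big)\Big].\tag{22}$$

At $m=2$ this is exactly (18), so our polymer calculation is an independent test of the conjecture of [6]. For the $(1,2)$ wall, (22) is the kind of relation left open in [18]. The models treated there have $m\ge3$, where our formula would be an analytic continuation.

The constant $a$ now follows from regularity. The lowest level with one line, $W+E=M(a\cos w+\sin w)$, is isolated and hence analytic in $h$. It must be stationary in $w$ at $w=\pi/\rho$, where $dh/dw=0$. This gives $a=\cot(\pi/\rho)$, that is,

$$W=-M\tan\frac{\pi m}{2}\,\cos w .\tag{23}$$

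Near $m=2$, both $n$ and $\tan(\pi m/2)$ equal $\pi(m-2)/2$ to first order. Hence $c=1$ in (14).

Equation (23) can be tested for every $m$. At large $\alpha$ the ratio $S_{\rm sp}/S_{\rm ord}$ becomes $e^{2ipd}$, with $p=M\sinh\theta$ and $d=2/(Me^{\alpha})$. The wall then acts as an ordinary one pushed back by a distance $d$. The leading term of $W$ that is nonanalytic in $t$ must therefore be $e_0d$, where $e_0$ is the bulk free energy density. Now

$$Me^\alpha=\mu\big(|h|+\sqrt{h^2-t}\,\big)^{1/\rho}$$

is analytic in $t$, so the nonanalytic part of $aM\cosh\alpha$ is $\frac12aMe^{-\alpha}=\frac14aM^2d$. We recover $e_0=-\frac14M^2\tan(\pi m/2)$, which is the known value [25].

The two ends of our range are free theories and give further tests. At $m=1$ we have $S_{\rm ord}=-1$, and (21) is the reflection amplitude of a boson at a Robin wall, with parameter $M\cosh\alpha$ linear in $h$. At $m=3$ we have $\cosh\alpha=2h^2/t-1$ and $t\propto M$, which is the Ising relation of [15]. There (23) has a pole whose residue is analytic in the couplings. Subtracting $aM^{2\rho}\cosh2\rho\alpha$, which is proportional to $2h^2-t$, leaves

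$$W=\frac{M}{2\pi}\big(\alpha\sinh\alpha+\cosh\alpha\,\ln M\big).$$

Up to analytic terms, this is the shift of the zero-point energy of a Majorana fermion,

$$-\frac M{4\pi}\int_{-\Lambda}^{\Lambda}\frac{\cosh\theta\;d\theta}{\cosh(\theta-\alpha)}\simeq\frac M{2\pi}\big(\alpha\sinh\alpha-\Lambda\cosh\alpha\big),$$

with $Me^\Lambda$ a fixed large cutoff. At $m=1$, subtracting the term linear in $h$ gives twice this expression, as it should for $n=-2$ bosons.

* * *

For rings, (14) describes the whole crossover. It is a surface counterpart of the Airy scaling function for the area of self-avoiding polygons [26]. We also note, without an explanation, that (12) has the form of the disk amplitude of pure two-dimensional gravity [27], with $t$ and $-h$ as the bulk and boundary cosmological constants.

For open chains we have obtained the thermodynamics, and hence the asymptote $F\simeq8X$, but not $F$ at finite $X$, which requires correlators of the end operators. We have made no numerical test. The ratios in the table and the factor four in (19) contain no adjustable parameter, and can be compared directly with enumerations or simulations.
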